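\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{corE}{Corollary E}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\NB}{\mathbf{N}}
\newcommand{\CB}{\mathbf{C}}
\newcommand{\ZB}{\mathbf{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HC}{\mathcal{H}}
\newcommand{\KC}{\mathcal{K}}
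\newcommand{\LC}{\mathcal{L}}
\newcommand{\lam}{\lambda}
\newcommand{\tZ}{\widetilde{Z}}

\begin{document}

\title{Local-global counting conjectures modulo a single prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Dade's projective conjecture holds for all finite groups as soon as its alternating sums are always divisible by one fixed prime. It is also enough that a single weighted sum of them always vanishes. The Alperin--McKay conjecture is likewise equivalent to a congruence, and for odd primes to a statement on the parity of the number of real characters of height zero. Finally, the Galois refinement of the McKay conjecture is equivalent to a one-sided inequality, and even to a polynomial bound, for a M\"obius sum over the overgroups of a Sylow subgroup. The conjectures themselves are not proved here.
\end{abstract}

\maketitle

\section{Introduction}

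The local-global counting conjectures assert equalities, and the best explanation of an equality is a natural bijection. Giannelli, Kleshchev, Navarro and Tiep \cite{GKNT} found such bijections for the odd-degree characters of the symmetric, general linear and unitary groups, with the refinements of the McKay conjecture in view. They also showed by examples how quickly their constructions break down in other groups. In this paper we start from the opposite end and ask how little has to be proved. We show that a congruence modulo one fixed prime, or an inequality, is enough, provided that it is known for all finite groups.

Much has changed since \cite{GKNT}. The McKay conjecture is a theorem of Cabanes and Sp\"ath \cite{CS}. For the prime $2$, the Alperin--McKay conjecture was proved by Ruhstorfer \cite{Ru}, and Navarro's Galois refinement \cite{N2} of the McKay conjecture by Ruhstorfer and Schaeffer Fry \cite{RS1}. The same two authors proved the Isaacs--Navarro Galois conjecture for all primes \cite{RS2}, and Chen \cite{Ch} reduced the Alperin--McKay--Navarro conjecture to simple groups. A proof of the blockwise Alperin weight conjecture is given in \cite{OA}. Dade's projective conjecture \cite{Da}, which implies both the Alperin--McKay conjecture and the weight conjecture, remains open.

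\medskip

Fix a prime $p$. Let $Z$ be a central $p$-subgroup of a finite group $G$. A \emph{chain} $\sigma$ is a sequence $Q_1<\cdots<Q_n$ of $p$-subgroups of $G$ that properly contain $Z$. Here $n=|\sigma|\geq 0$, so the empty chain is allowed. The stabilizer of $\sigma$ is denoted by $G_\sigma$. Block induction from $G_\sigma$ to $G$ is always defined \cite[Lemma 3.2]{KR}. If $Z\leq H\leq G$ and $\chi\in\Irr(H)$, we define $d(\chi)$ by $p^{d(\chi)}=|H:Z|_p/\chi(1)_p$.

\begin{defi}
A \emph{Dade triple} $(G,B,\lam)$ consists of a finite group $G$, a linear character $\lam$ of a central $p$-subgroup $Z$ of $G$, and a $p$-block $B$ of $G$ whose defect groups properly contain $Z$. Its \emph{Dade polynomial} is
$$\Delta_{G,B,\lam}(t)=\sum_{\sigma}(-1)^{|\sigma|}\sum_{\chi\in\Irr(B_\sigma|\lam)}t^{d(\chi)}\in\ZZ[t].$$
Here $\sigma$ runs over the chains up to $G$-conjugacy, and $\Irr(B_\sigma|\lam)$ is the set of irreducible characters of $G_\sigma$ that lie over $\lam$ and whose block induces to $B$.
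\end{defi}

Dade's projective conjecture for $p$ says that every Dade polynomial is zero; see \cite[Chapter 9]{N3} for this formulation. Our main result is the following.

\begin{thmA}
Let $p$ and $r$ be primes, possibly equal. Suppose that for every Dade triple all coefficients of the Dade polynomial are divisible by $r$. Then Dade's projective conjecture holds for $p$.
\end{thmA}

The conjecture consists of one equation for each defect. These equations can be replaced by a single one.

\begin{thmB}
Suppose that
$$\sum_\sigma(-1)^{|\sigma|}\sum_{\chi\in\Irr(B_\sigma|\lam)}\frac{\chi(1)_p}{|G_\sigma|_p}=0$$
for every Dade triple. Then Dade's projective conjecture holds for $p$. More generally, it holds if all Dade polynomials have a common complex root that is neither zero nor a root of unity.
\end{thmB}

Next let $\HC\leq\Gal(\QQ^{\rm ab}/\QQ)$ be the decomposition group at $p$, which is the group of Galois automorphisms considered in \cite{N2}. For $\KC\leq\HC$ and a block $B$, let $k_0^\KC(B)$ be the number of $\KC$-fixed irreducible characters of height zero in $B$. The Alperin--McKay--Navarro conjecture predicts that $k_0^\KC(B)=k_0^\KC(b)$, where $b$ is the Brauer correspondent of $B$. The case $\KC=1$ is the Alperin--McKay conjecture.

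\begin{thmC}
Let $r\neq p$ be a prime, and let $\KC\leq\HC$ act on every cyclotomic field through a group of order prime to $r$. If $k_0^\KC(B)\equiv k_0^\KC(b)\pmod r$ for all $p$-blocks $B$ of all finite groups, then $k_0^\KC(B)=k_0^\KC(b)$ for all of them.
\end{thmC}

For the block-free Galois conjecture there is an archimedean counterpart, with no restriction on $\KC$. Let $m(G)$ be the number of $\KC$-fixed characters in $\Irr_{p'}(G)$. For $P\in\Syl_p(G)$ put
$$s(G)=\sum_{P\leq H\leq G}\mu(H,G)\,|\NB_H(P)|\,m(H),$$
where $\mu$ is the M\"obius function of the subgroup lattice.

\begin{thmD}
Let $\KC\leq\HC$. The following are equivalent, where in {\rm (b)--(d)} the group $G$ runs over the finite groups whose Sylow $p$-subgroups are not normal.
\begin{enumerate}[\rm(a)]
\item $m(G)=m(\NB_G(P))$ for every finite group $G$.
\item $s(G)\geq 0$ for all $G$.
\item $s(G)\leq 0$ for all $G$.
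\item There is a constant $\gamma$ such that $|s(G)|\leq |G|^\gamma$ for all $G$.
\end{enumerate}
\end{thmD}

Real characters play no part in the Alperin--McKay conjecture as it is usually stated. For odd primes they nevertheless decide it.

\begin{corE}
Let $p$ be odd. The Alperin--McKay conjecture holds for $p$ if and only if, for every real $p$-block $B$ of every finite group, the numbers of real-valued irreducible characters of height zero in $B$ and in its Brauer correspondent have the same parity.
\end{corE}

These results fall short of proving the conjectures, and they settle no new case of them. What they show is that a counterexample cannot be a near miss: from any counterexample we construct one that violates each of the weaker statements. The classification of finite simple groups is not used.

Our treatment of chains follows Kn\"orr and Robinson \cite{KR} and Th\'evenaz \cite{Th}. Dade's conjecture for wreath products was studied by Eaton and H\"ofling \cite{EH}; we need an exact formula for the error term, and we use it in the converse direction. Theorems A and C rest on the fact that the Fermat quotient $(n^r-n)/r$ lowers the $r$-adic valuation of a multiple of $r$. Wreath products are used to lower valuations in the same way in the work of Carmeli, Schlank and Yanovski \cite{CSY} in homotopy theory. The M\"obius computation behind Theorem D is a variant of Gasch\"utz's formula for the Eulerian function \cite{Ga}.

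\section{Chains of $p$-subgroups in wreath products}

Let $k$ be an algebraic closure of $\FF_p$, viewed as the residue field of the algebraic integers at a fixed maximal ideal. For $\chi\in\Irr(H)$ let $\omega_\chi\colon\ZB(kH)\to k$ be the central character of its block. For $H\leq G$ let $s_H\colon kG\to kH$ be the linear map that fixes $H$ and annihilates $G\smallsetminus H$.

Let $e$ be a central idempotent of $kG$, and let $\lam$ be a linear character of a central $p$-subgroup $Z$. For $Z\leq H\leq G$ put
\begin{equation}\label{F}
F_{e,\lam}(H)=\sum t^{d(\chi)},
\end{equation}
where the sum runs over the $\chi\in\Irr(H|\lam)$ with $\omega_\chi(s_H(e))=1$. Put $F_{e,\lam}(H)=0$ if $Z\not\leq H$. If $H=G_\sigma$ is the stabilizer of a chain, then block induction to $G$ is defined. So $\omega_\chi(s_H(e))$ is $1$ when the block of $\chi$ induces to a block occurring in $e$, and is $0$ otherwise.

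Suppose that $G$ acts on a finite poset $X$, and that $F$ is a function on the subgroups of $G$ that is constant on conjugacy classes. We write
$$F[X]=\sum_\sigma(-1)^{|\sigma|}F(G_\sigma),$$
where $\sigma$ runs over representatives of the $G$-orbits of totally ordered subsets of $X$, including the empty one. If $X$ is the poset of $p$-subgroups properly containing $Z$, and if the blocks in $e$ have defect groups larger than $Z$, then
\begin{equation}\label{additive}
F_{e,\lam}[X]=\sum_{B\text{ in }e}\Delta_{G,B,\lam}.
\end{equation}

The following fact is standard.

\begin{lem}\label{retract}
Let $\phi\colon X\to X$ be order-preserving and $G$-equivariant. Assume that $\phi(x)\geq x$ for all $x$, or that $\phi(x)\leq x$ for all $x$. Then $F[X]=F[\phi(X)]$.
\end{lem}

\begin{proof}
The function $F$ extends linearly to the Burnside ring of $G$, and $F[X]$ is its value on $\sum_\sigma(-1)^{|\sigma|}[G/G_\sigma]$. The mark of this element at $L\leq G$ is the negative of the reduced Euler characteristic of $X^L$. By \cite[1.3]{Q}, the posets $X^L$ and $\phi(X)^L$ are homotopy equivalent. Hence $X$ and $\phi(X)$ give the same element of the Burnside ring.
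\end{proof}

From now on we fix a Dade triple $(G,B,\lam)$ and a prime $r$. Let $e=\sum_g a_gg\in kG$ be the block idempotent of $B$, and let $X$ be the poset of $p$-subgroups of $G$ properly containing $Z$. We write $F=F_{e,\lam}$ and $\Delta=\Delta_{G,B,\lam}=F[X]$. Set
$$K=\{(z_1,\ldots,z_r)\in Z^r\mid z_1\cdots z_r=1\},\qquad N=G^r/K,\qquad W=N\rtimes C,$$
where $C=\langle c\rangle$ has order $r$ and permutes the coordinates cyclically. The subgroup $\tZ=Z^r/K$ is central in $W$, and $W/\tZ\cong(G/Z)\wr C$. We identify $\tZ$ with $Z$ by multiplying the coordinates, and so regard $\lam$ as a character of $\tZ$.

For subgroups $H_1,\ldots,H_r$ of $G$ containing $Z$, let $H_1\circ\cdots\circ H_r$ be the image of their direct product in $N$. We write $H^{\circ r}$ when all $H_i$ equal $H$. The irreducible characters of $H_1\circ\cdots\circ H_r$ over $\lam$ are the products $\theta_1\times\cdots\times\theta_r$ with $\theta_i\in\Irr(H_i|\lam)$.

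Let $f\in kN$ be the image of $e\otimes\cdots\otimes e$. As $K$ is a central $p$-subgroup of $G^r$, the element $f$ is a block idempotent of $N$. Its defect group is $D^{\circ r}$, where $D$ is a defect group of $B$. It is central in $kW$, and the blocks of $W$ occurring in it are those covering it. Their defect groups contain a conjugate of $D^{\circ r}>\tZ$; see \cite[Chapter 9]{N1}. Thus each of these blocks gives a Dade triple. We write $\widetilde F=F_{f,\lam}$ for the function \eqref{F} on the subgroups of $W$. Finally, put $\epsilon=1$ if $r=p$ and $\epsilon=0$ otherwise.

\begin{lem}\label{chars}
Let $H,H_1,\ldots,H_r$ be stabilizers of chains of $G$, and write $a(t)=F(H)$. Then
\begin{enumerate}[\rm(i)]
\item $\widetilde F(H_1\circ\cdots\circ H_r)=F(H_1)\cdots F(H_r)$;
\item $\widetilde F(H^{\circ r}C)=\dfrac{a(t)^r-a(t^r)}{r}+r\,t^\epsilon a(t^r)$.
\end{enumerate}
\end{lem}

\begin{proof}
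(i) The truncation of $f$ to $H_1\circ\cdots\circ H_r$ is the image of $\bigotimes_i s_{H_i}(e)$. Its value under the central character of $\theta=\theta_1\times\cdots\times\theta_r$ is $\prod_i\omega_{\theta_i}(s_{H_i}(e))$. Each factor is $0$ or $1$, and $d(\theta)=\sum_i d(\theta_i)$.

\smallskip
(ii) Since $f\in kN$, its truncations to $H^{\circ r}C$ and to $H^{\circ r}$ coincide. So a character of $H^{\circ r}C$ is counted by $\widetilde F$ exactly when its constituents on $H^{\circ r}$ are. The products $\theta$ whose factors are not all equal fall into $C$-orbits of length $r$. Each orbit lies under one irreducible character $\chi$, and $d(\chi)=d(\theta)$. These characters give the first summand. A product $\theta_1\times\cdots\times\theta_1$ has $r$ extensions $\chi$, each with $d(\chi)=rd(\theta_1)+\epsilon$. These give the second summand.
\end{proof}

\begin{lem}\label{base}
Let $X_0$ be the $W$-poset of $p$-subgroups of $N$ properly containing $\tZ$. Then
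$$\widetilde F[X_0]=\frac{\Delta(t)^r-\Delta(t^r)}{r}+r\,t^\epsilon\Delta(t^r).$$
\end{lem}

\begin{proof}
(a) Let $X_1\subseteq X_0$ consist of the subgroups of the form $Q_1\circ\cdots\circ Q_r$. Send $Q\in X_0$ to the smallest member of $X_1$ containing it; its factors are the projections of the preimage of $Q$ in $G^r$. By Lemma \ref{retract}, $\widetilde F[X_0]=\widetilde F[X_1]$.

\smallskip
(b) A chain $\sigma$ in $X_1$ is an $r$-tuple of weakly increasing sequences of length $|\sigma|$ in $X\cup\{Z\}$. Deleting repetitions and the terms equal to $Z$ gives chains $\sigma_1,\ldots,\sigma_r$ of $G$, and $N_\sigma=G_{\sigma_1}\circ\cdots\circ G_{\sigma_r}$.

Fix $\sigma_1,\ldots,\sigma_r$, of lengths $n_1,\ldots,n_r$. Recording which coordinates increase at each step identifies the corresponding chains $\sigma$ with the sequences of nonzero vectors in $\{0,1\}^r$ whose sum is $(n_1,\ldots,n_r)$. Hence the sum of $(-1)^{|\sigma|}$ over these chains is the coefficient of $y_1^{n_1}\cdots y_r^{n_r}$ in
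$$\sum_{n\geq0}(-1)^n\Big(\prod_i(1+y_i)-1\Big)^n=\prod_i(1+y_i)^{-1}.$$
This coefficient is $(-1)^{n_1+\cdots+n_r}$. By Lemma \ref{chars}(i), summing over the $N$-orbits of chains in $X_1$ gives
\begin{equation}\label{product}
\sum_{\sigma/N}(-1)^{|\sigma|}\widetilde F(N_\sigma)=\Delta(t)^r.
\end{equation}

\smallskip
(c) The group $C$ permutes these $N$-orbits. If the orbit of $\sigma$ is not fixed, then $W_\sigma=N_\sigma$, and $r$ such orbits fuse under $W$. An orbit is fixed exactly when the $r$ sequences in (b) are all $G$-conjugate. It then contains a chain whose $r$ sequences all equal one chain $\tau$ of $G$, which is unique up to conjugacy. In that case $|\sigma|=|\tau|$ and $W_\sigma=G_\tau^{\circ r}C$. Therefore \eqref{product} gives
$$\widetilde F[X_1]=\frac{\Delta(t)^r}{r}+\sum_{\tau/G}(-1)^{|\tau|}\Big(\widetilde F(G_\tau^{\circ r}C)-\frac1r\widetilde F(G_\tau^{\circ r})\Big).$$
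By Lemma \ref{chars}, the last sum equals $(rt^\epsilon-1/r)\Delta(t^r)$.
\end{proof}

The element $e'=\sum_g a_g^pg$ is the image of $e$ under an automorphism of $k$. So it is the idempotent of a block $B'$ with the same defect groups as $B$, and $(G,B',\lam^p)$ is a Dade triple. Let $\Delta'$ be its Dade polynomial.

\begin{thm}\label{wreath}
Let $\widetilde\Delta$ be the sum of the Dade polynomials of the triples $(W,\widetilde B,\lam)$, where $\widetilde B$ runs over the blocks of $W$ occurring in $f$. Then
$$\widetilde\Delta(t)=\frac{\Delta(t)^r-\Delta(t^r)}{r}+
\begin{cases} r\,\Delta(t^r), & r\neq p,\\ p\,t\,\big(\Delta(t^p)-\Delta'(t)\big), & r=p.\end{cases}$$
\end{thm}

\begin{proof}
Let $Y$ be the poset of $p$-subgroups of $W$ properly containing $\tZ$. By \eqref{additive}, $\widetilde\Delta=\widetilde F[Y]$. If $r\neq p$, then $Y=X_0$ and Lemma \ref{base} applies. So assume that $r=p$.

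\smallskip
(a) Let $Y_0=\{Q\in Y\mid Q\cap N>\tZ\}$. Lemma \ref{retract}, applied to $Q\mapsto Q\cap N$, gives $\widetilde F[Y_0]=\widetilde F[X_0]$.

If $Q\in Y\smallsetminus Y_0$, then $Q/\tZ$ is a subgroup of order $p$ of $(G/Z)\wr C$ outside the base group. It is generated by an element $(x_1,\ldots,x_p)c$ of order $p$, and every such element is conjugate to $c$. So $Y\smallsetminus Y_0$ is the conjugacy class of $Q_0=\tZ C$. Its members are minimal in $Y$, so a chain not contained in $Y_0$ has exactly one term outside $Y_0$, namely its first. Put $L=\NB_W(Q_0)$ and $Y_1=\{Q\in Y\mid Q>Q_0\}$. Then
\begin{equation}\label{split}
\widetilde F[Y]=\widetilde F[X_0]-\widetilde F[Y_1],
\end{equation}
where the last term is formed with respect to the action of $L$.

\smallskip
(b) Let $\iota\colon G\to N$ be the diagonal homomorphism. The normalizer of $C$ in $(G/Z)\wr C$ is the product of $C$ and the diagonal subgroup. Hence $L=\tZ\iota(G)\times C$. By Lemma \ref{retract}, applied to $Q\mapsto\NB_Q(Q_0)$, we may replace $Y_1$ by the poset of $p$-subgroups of $L$ properly containing $Q_0$. The map $R\mapsto\tZ\iota(R)\times C$ identifies $X$ with this poset. The stabilizer in $L$ of the chain corresponding to $\sigma$ is
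$$H=\tZ\iota(G_\sigma)\times C.$$

\smallskip
(c) For $z\in Z$, the element $\iota(z)$ corresponds to $z^p$ under our identification of $\tZ$ with $Z$. So composition with $\iota$ is a bijection from $\Irr(\tZ\iota(G_\sigma)|\lam)$ onto $\Irr(G_\sigma|\lam^p)$, and it preserves $d$.

Block idempotents are supported on $p$-regular elements. If $g_1,\ldots,g_p$ are $p$-regular and the image of $(g_1,\ldots,g_p)$ lies in $H$, then the $g_i$ lie in $G_\sigma$ and are congruent modulo $Z$. As $Z$ is a central $p$-subgroup, they are equal. Consequently
$$s_H(f)=\sum_{g\in G_\sigma}a_g^p\,\iota(g)=\iota\big(s_{G_\sigma}(e')\big).$$
The direct factor $C$ multiplies the number of characters by $p$ and raises $d$ by one. Thus $\widetilde F(H)=pt\,F_{e',\lam^p}(G_\sigma)$, and $\widetilde F[Y_1]=pt\,\Delta'(t)$. The theorem now follows from \eqref{split} and Lemma \ref{base}.
\end{proof}

\begin{proof}[Proof of Theorem A]
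Suppose that some Dade polynomial is nonzero. Let $v$ be the largest integer such that all Dade polynomials lie in $r^v\ZZ[t]$. By hypothesis $v\geq1$. Choose a triple with $\Delta\notin r^{v+1}\ZZ[t]$, and apply Theorem \ref{wreath}.

The left-hand side $\widetilde\Delta$ is a sum of Dade polynomials, so it lies in $r^v\ZZ[t]$. The last term on the right also lies in $r^v\ZZ[t]$. So does $\Delta(t)^r/r$, because $rv-1\geq v$. It follows that $\Delta(t^r)/r\in r^v\ZZ[t]$, contrary to the choice of $\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem B]
The displayed sum equals $\Delta_{G,B,\lam}(1/p)/|Z|$, so it suffices to prove the second assertion. Let $t_0$ be the common root, and let $\Delta$ be any Dade polynomial. For each prime $r\neq p$, evaluating Theorem \ref{wreath} at $t_0$ gives
$$0=\Big(r-\frac1r\Big)\Delta(t_0^r).$$
The numbers $t_0^r$ are pairwise distinct. So $\Delta$ has infinitely many roots and is zero.
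\end{proof}

\begin{rem}
For $Z=1$, the statement that $\Delta_{G,B,1}(1)=0$ for all blocks of positive defect is the Kn\"orr--Robinson form of the blockwise Alperin weight conjecture \cite{KR}. The proof of Theorem A applies equally to the integers $\Delta_{G,B,1}(1)$. Hence that conjecture already follows from its reduction modulo $p$. In \cite{OA} it is obtained from congruences modulo all powers of $p$.
\end{rem}

\section{Characters of height zero}

In this section $B$ is a block of $G$ with defect group $D$, and $b$ is its Brauer correspondent in $\NB_G(D)$. If $D=1$, then $B=b$ and there is nothing to prove. The Brauer correspondence commutes with $\HC$ and with complex conjugation. In particular, if $B$ is not $\KC$-stable, then $k_0^\KC(B)=0=k_0^\KC(b)$.

We use two standard facts about a block $\beta$, with defect group $R$, of a normal subgroup $N$ of a finite group $W$.
\begin{itemize}
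\item If $\CB_W(R)\leq N$, then exactly one block of $W$ covers $\beta$ \cite[Theorem 15.1]{Al}.
\item Block induction is a bijection, preserving defect groups, from the blocks of $\NB_W(R)$ covering the Brauer correspondent of $\beta$ onto the blocks of $W$ covering $\beta$ \cite{HK}.
\end{itemize}

\begin{lem}\label{height}
Let $r$ and $\KC$ be as in Theorem C. Let $\eta$ be the number of $\KC$-fixed linear characters of a group $C$ of order $r$, and put
$$\varphi(n)=\frac{n^r-n}{r}+\eta n.$$
Assume that $D\neq1$ and that $B$ is $\KC$-stable. Then a unique block $\widehat B$ of $G\wr C$ covers $B\times\cdots\times B$. If $\widehat b$ is its Brauer correspondent, then
$$k_0^\KC(\widehat B)=\varphi\big(k_0^\KC(B)\big),\qquad k_0^\KC(\widehat b)=\varphi\big(k_0^\KC(b)\big).$$
\end{lem}

\begin{proof}
Put $W=G\wr C$. An element outside $G^r$ permutes the factors of $D^r$ nontrivially, so $\CB_W(D^r)\leq G^r$ and $\widehat B$ is unique. As $r\neq p$, the block $\widehat B$ has defect group $D^r$. Its characters of height zero are those lying over a product $\theta_1\times\cdots\times\theta_r$ of characters of height zero in $B$.

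Let $n=k_0^\KC(B)$. Consider first a $C$-orbit of length $r$ of such products. It lies under one irreducible character, which is $\KC$-fixed exactly when the orbit is $\KC$-stable. In that case $\KC$ acts on the orbit through a homomorphism to $C$, and this homomorphism is trivial by our assumption on $\KC$. So there are $(n^r-n)/r$ fixed characters of this kind.

A product $\theta\times\cdots\times\theta$ has a canonical extension to $W$, obtained by permuting the tensor factors. Its values are products of values of $\theta$, so it is $\KC$-fixed when $\theta$ is. The other extensions are its multiples by the linear characters of $C$. This gives $\eta n$ further fixed characters and proves the first formula.

Finally, $\NB_W(D^r)=\NB_G(D)\wr C$, and by the facts recalled above $\widehat b$ is the unique block of this group covering $b\times\cdots\times b$. So the second formula is the first one applied to $b$.
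\end{proof}

\begin{lem}\label{fermat}
If $n$ and $n'$ are distinct integers and $n-n'$ has $r$-adic valuation $v\geq1$, then $\varphi(n)-\varphi(n')$ has $r$-adic valuation $v-1$.
\end{lem}

\begin{proof}
We have $n^r\equiv (n')^r\pmod{r^{v+1}}$. Hence $\varphi(n)-\varphi(n')\equiv-(n-n')/r\pmod{r^v}$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Suppose that the conclusion fails. Choose a block $B$ for which $k_0^\KC(B)-k_0^\KC(b)$ is nonzero and has the smallest possible $r$-adic valuation $v$. Then $D\neq1$, the block $B$ is $\KC$-stable, and $v\geq1$ by hypothesis. By Lemmas \ref{height} and \ref{fermat}, the corresponding difference for $\widehat B$ has valuation $v-1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary E]
Write $k_0$ for $k_0^\KC$ with $\KC=1$. If $B$ is real, then so is $b$, and complex conjugation pairs off the non-real characters of height zero in each block. So the parity condition says that $k_0(B)\equiv k_0(b)\pmod2$ for all real blocks $B$. This certainly follows from the Alperin--McKay conjecture.

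Conversely, assume the congruence. If $B$ is real and $D\neq 1$, then the block $\widehat B$ of $G\wr C_2$ is real, by its uniqueness. So the proof of Theorem C, with $r=2$, can be carried out within the class of real blocks. It shows that $k_0(B)=k_0(b)$ whenever $B$ is real.

Now let $B$ be a non-real block with $D\neq1$, and let $\overline B$ be its complex conjugate. The unique block $B^*$ of $G\wr C_2$ covering $B\times\overline B$ also covers $\overline B\times B$, and hence it is real. Its characters are induced, bijectively and with preservation of heights, from those of $B\times\overline B$. Thus $k_0(B^*)=k_0(B)^2$. Its Brauer correspondent is the block of $\NB_G(D)\wr C_2$ covering $b\times\overline b$, which in the same way has $k_0(b)^2$ characters of height zero. Therefore $k_0(B)^2=k_0(b)^2$.
\end{proof}

\section{Abelian extensions and M\"obius sums}

We now fix $\KC\leq\HC$ and prove Theorem D. For a finite group $G$ with Sylow $p$-subgroup $P$, put
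$$\varepsilon(G)=m(G)-m(\NB_G(P)),\qquad \delta(G)=|\NB_G(P)|\,\varepsilon(G).$$
By Turull's theorem \cite{Tu}, a solvable group has a McKay bijection that preserves fields of values over $\QQ_p$. So $\varepsilon(G)=0$ when $G$ is solvable.

\begin{lem}\label{weisner}
If $P$ is not normal in $G$, then $s(G)=\sum_{P\leq H\leq G}\mu(H,G)\,\delta(H)$.
\end{lem}

\begin{proof}
Let $N=\NB_G(P)<G$. For $P\leq K\leq N$ let $u(K)$ be the sum of $\mu(H,G)$ over the subgroups $H$ with $H\cap N=K$. Then
$$\sum_{K\leq K'\leq N}u(K')=\sum_{K\leq H\leq G}\mu(H,G)=0$$
for every such $K$. By downward induction, $u$ is identically zero. The difference $|\NB_H(P)|m(H)-\delta(H)$ depends only on $H\cap N=\NB_H(P)$, so it contributes nothing to $s(G)$.
\end{proof}

\begin{lem}\label{clifford}
Let $L=U\rtimes H$, where $U$ is an elementary abelian $\ell$-group for a prime $\ell\neq p$, and let $P\in\Syl_p(H)$. Let $\LC$ be the set of subgroups of order $\ell$ of $\Irr(U)$ that are centralized by $P$. For $\Lambda\in\LC$ let $H_\Lambda$ be its stabilizer in $H$, let $U_\Lambda$ be the common kernel of its members, and put $L_\Lambda=(U/U_\Lambda)\rtimes H_\Lambda$. Then
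$$\varepsilon(L)=\varepsilon(H)+\sum_{\Lambda\in\LC/\NB_H(P)}\big(\varepsilon(L_\Lambda)-\varepsilon(H_\Lambda)\big).$$
\end{lem}

\begin{proof}
Let $\chi\in\Irr_{p'}(L)$ be nontrivial on $U$. The constituents of $\chi_U$ form an orbit of length prime to $p$. So $\chi$ lies over a nontrivial member of some $\Lambda\in\LC$, and $\Lambda$ is unique up to $H$-conjugacy. Two members of $\LC$ that are $H$-conjugate are $\NB_H(P)$-conjugate, because $P$ is a Sylow subgroup of the centralizer in $H$ of each of them.

The stabilizer in $H$ of a nontrivial $\nu\in\Lambda$ lies in $H_\Lambda$, and two nontrivial members of $\Lambda$ are $H$-conjugate only if they are $H_\Lambda$-conjugate. By the Clifford correspondence, induction is therefore a bijection from the irreducible characters of $UH_\Lambda$ lying over $\Lambda\smallsetminus\{1\}$ onto those of $L$ lying over $\Lambda\smallsetminus\{1\}$. Both sets are Galois stable, the bijection commutes with $\KC$, and $|H:H_\Lambda|$ is prime to $p$. The first set is $\Irr(L_\Lambda)\smallsetminus\Irr(H_\Lambda)$. Hence
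$$m(L)=m(H)+\sum_{\Lambda\in\LC/\NB_H(P)}\big(m(L_\Lambda)-m(H_\Lambda)\big).$$

Now apply this formula to $\NB_L(P)=\CB_U(P)\rtimes\NB_H(P)$. Restriction identifies the $P$-fixed characters of $U$ with $\Irr(\CB_U(P))$, so the indexing set is unchanged. The groups attached to $\Lambda$ become $\NB_{L_\Lambda}(P)$ and $\NB_{H_\Lambda}(P)$. Subtracting the two formulas gives the result.
\end{proof}

\begin{lem}\label{module}
If $J$ is a non-solvable finite group, then there are a prime $\ell\neq p$ and a simple $\FF_\ell J$-module $M$ with $\dim M>1$ and $H^1(J,M)\neq0$.
\end{lem}

\begin{proof}
Let $R$ be the last term of the derived series of $J$. It is a nontrivial perfect group, so its order has a prime divisor $\ell\neq p$. The trivial $\FF_\ell R$-module is not projective, so $H^1(R,M_0)\neq0$ for some simple $\FF_\ell R$-module $M_0$. As $R$ is perfect, $M_0$ is nontrivial, and hence $\dim M_0>1$. By Shapiro's lemma, some composition factor $M$ of the induced module $M_0^J$ has $H^1(J,M)\neq0$. The restriction of $M$ to $R$ is a sum of conjugates of $M_0$, so $\dim M>1$.
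\end{proof}

For a finite group $G$ let $A(G)$ be its largest nilpotent normal $p'$-subgroup. Suppose that statement (a) of Theorem D fails. Among the groups $G$ with $\varepsilon(G)\neq0$, choose one for which $n=|G:A(G)|$ is minimal and, subject to this, $|G|$ is minimal. Write $A=A(G)$, and let $P\in\Syl_p(G)$. Then $P$ is not normal in $G$, and $G/A$ is not solvable. Moreover $\varepsilon(H)=0$ for every proper subgroup $H$ of $G$, since $|H:H\cap A|\leq n$.

Let $M$ be given by Lemma \ref{module} for $J=G/A$, and regard it as a $G$-module. Put
$$q=|\End_G(M)|,\qquad c=|\CB_M(P)|,\qquad h=|H^1(G,M)|.$$
Inflation is injective on $H^1$, so $h>1$.

\begin{pro}\label{amplify}
For $j\geq0$ let $E_j=M^j\rtimes G$. Then
$$s(E_j)=\delta(G)\,c^j\prod_{i=0}^{j-1}(1-hq^i).$$
\end{pro}

\begin{proof}
Write $V=M^j$ and $E=E_j$. The group $P$ is a non-normal Sylow $p$-subgroup of $E$, and $V\times A$ is a nilpotent normal $p'$-subgroup of $E$ of index $n$.

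\smallskip
(a) Let $P\leq L\leq E$, and put $U=L\cap V$ and $H=LV\cap G$. We claim that
\begin{equation}\label{delta}
\delta(L)=\begin{cases}|\CB_U(P)|\,\delta(G), & H=G,\\ 0, & H<G.\end{cases}
\end{equation}
If $HA<G$, then $|L:L\cap VA|<n$, and $\delta(L)=0$ by the choice of $G$.

Assume that $HA=G$. Then $U$ is a $G$-submodule of the semisimple module $V$, and so $V=U\oplus U'$ for a submodule $U'$. The subgroup $L\cap U'H$ contains $P$, is a complement to $U$ in $L$, and projects isomorphically onto $H$. So we may identify $L$ with $U\rtimes H$.

Apply Lemma \ref{clifford}. The module $\Irr(U)$ is a sum of copies of the dual of $M$, so it has no $G$-invariant subgroup of order $\ell$. Hence $H_\Lambda A<G$ for every $\Lambda\in\LC$. The group $H\cap A$ acts trivially on $U$, so both $L_\Lambda$ and $H_\Lambda$ have nilpotent normal $p'$-subgroups of index less than $n$. Therefore $\varepsilon(L_\Lambda)=\varepsilon(H_\Lambda)=0$, and $\varepsilon(L)=\varepsilon(H)$. Since $|\NB_L(P)|=|\CB_U(P)|\,|\NB_H(P)|$, we obtain \eqref{delta}.

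\smallskip
(b) We next describe the subgroups $L\geq P$ with $LV=E$. Let $S$ be the group of $1$-cocycles $G\to M$ that vanish on $P$. It is a vector space over $\End_G(M)=\FF_q$. There are $|M|h$ cocycles in all, since $\CB_M(G)=0$. Their restrictions to $P$ are exactly the $|M|/c$ coboundaries of $P$, since $\ell\neq p$. Hence $|S|=ch$.

The subgroups $L$ in question correspond to the pairs consisting of a submodule $U$ of $V$ and a cocycle $G\to V/U$ that vanishes on $P$. Let $\Phi$ be the annihilator of $U$ in $\Hom_G(V,M)\cong\FF_q^j$. Then these pairs correspond to the pairs $(\Phi,\zeta)$, where $\Phi$ is a subspace of $\FF_q^j$ and $\zeta\colon\Phi\to S$ is linear. The overgroups of $L$ correspond to the subspaces of $\Phi$, with $\zeta$ restricted to them. If $\dim\Phi=i$, it follows that
$$\mu(L,E)=(-1)^iq^{i(i-1)/2},\qquad |\CB_U(P)|=c^{\,j-i}.$$

\smallskip
(c) By Lemma \ref{weisner}, \eqref{delta} and (b),
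$$s(E)=\delta(G)\sum_{i=0}^j\genfrac{[}{]}{0pt}{}{j}{i}_q(-1)^iq^{i(i-1)/2}(ch)^ic^{\,j-i}.$$
The $q$-binomial theorem turns the sum into $c^j\prod_{i=0}^{j-1}(1-hq^i)$.
\end{proof}

\begin{proof}[Proof of Theorem D]
If (a) holds, then $\delta$ is identically zero. By Lemma \ref{weisner}, $s(G)=0$ whenever $P$ is not normal in $G$, so (b), (c) and (d) hold.

If (a) fails, consider the groups $E_j$ of Proposition \ref{amplify}. Their Sylow $p$-subgroups are not normal. Since $h>1$, the integers $s(E_0)$ and $s(E_1)$ are nonzero and have opposite signs. So both (b) and (c) fail. Furthermore $hq^i-1\geq q^i$, whence
$$|s(E_j)|\geq q^{j(j-1)/2},\qquad\text{while}\qquad |E_j|=|G|\,|M|^j.$$
Letting $j$ tend to infinity shows that (d) fails as well.
\end{proof}

\end{document}
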